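# Strong preservation and forward completeness by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranzato and Tapparo proved that, for a language closed under infinite conjunction, the most abstract strongly preserving domain is a forward complete shell and a greatest fixed point. Their proof uses two structural inductions, the ordinal-iteration form of the Knaster–Tarski theorem, and a transfinite induction. We prove the same theorem from the definitions with one short structural induction, using no fixed point theorem and no ordinals. The proof rests on the observation that strong preservation is exactly forward completeness on definable arguments.

## 1. Background and contribution

An abstract model *strongly preserves* a language if abstract and concrete model checking give the same answers. It is *forward complete* for an operation if applying the operation to abstract values needs no approximation.

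The framework of abstract domains is due to Cousot and Cousot [4]. Giacobazzi, Ranzato and Scozzari [5] constructed complete shells for backward completeness. Giacobazzi and Quintarelli [6] first related completeness to strong preservation.

The main theorem of Ranzato and Tapparo [1], which extends [2], makes this relation exact. Let $A$ be an abstract domain and $F$ a set of operations. Let $\mathscr L_{A,F}$ be the language with atoms $A$ and operators $F$. If this language is closed under infinite conjunction, then, in their notation,

$$
\mathrm{AD}_{\mathscr L_{A,F}}\;=\;\mathscr S_F(A)\;=\;\operatorname{gfp}\big(\lambda\rho.\ \mu_A\sqcap\mathcal M(F(\rho))\big). \tag{RT}
$$

The first term is the most abstract strongly preserving domain. The second is the forward complete shell of $A$, that is, its most abstract forward complete refinement. The statement combines Theorem 6.7, Theorem 5.8 and Lemma 6.2 of [1]. We use the numbering of the arXiv version.

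The proof in [1] is the simplest earlier proof of (RT) known to me. Later work applies the theorem to refinement algorithms [3] and compares forward, backward and logical notions of completeness [7]. Beohar, Gurke, König and Messing [8] obtain related fixed point descriptions of logical equivalences. They use a fixed point transfer theorem, which they also prove by transfinite induction.

**What is new.** The contribution is the proof in Section 3, which has two ingredients.

1. A single condition, completeness on definable arguments, is equivalent to strong preservation. This equivalence, which is not stated in [1], replaces both structural inductions of the original proof.
2. The grammar of the language already says that the definable sets form a fixed point. So the shell does not have to be constructed separately and then compared with the language.

The tools are elementary. That the values of terms form the generated subalgebra is standard universal algebra [9]. Restricting completeness to selected arguments is in the spirit of the local completeness of Bruni, Giacobazzi, Gori and Ranzato [10].

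Sections 2 and 3 contain the entire proof of (RT). Section 4 recovers the accompanying results of [1], and Section 5 compares the proofs. Section 6 examines the conjunction hypothesis.

## 2. Definitions

Let $\Sigma$ be any set of states.

**Domains.** A *domain* is a family $X\subseteq\wp(\Sigma)$ closed under arbitrary intersections, including the empty intersection $\Sigma$. Write $\mu_X(S)$ for the least member of $X$ containing the set $S$. Write $\mathcal M(G)$ for the least domain containing a family $G$. It consists of all intersections of members of $G$.

These are the abstract domains of [1]. As there, a Galois insertion $(\alpha,\gamma)$ is identified with the image $X$ of $\gamma$, and $\mu_X=\gamma\circ\alpha$. We order domains by inclusion, which is the reverse of the precision order of [1]. Thus *most abstract* and *greatest* in [1] both mean *least* here, and $X\sqcap X'=\mathcal M(X\cup X')$.

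**Languages.** Let $\Omega$ be a set of operation symbols. Each $f\in\Omega$ has an arity $n\ge0$ and an interpretation $\mathbf f:\wp(\Sigma)^n\to\wp(\Sigma)$, which need not be monotone. Atoms are the symbols of arity $0$. Formulas are generated by

$$\varphi::=f(\varphi_1,\dots,\varphi_n)\qquad(f\in\Omega).$$

The concrete semantics, and the abstract semantics in a domain $X$, are defined by

$$
\begin{aligned}
[\![f(\varphi_1,\dots,\varphi_n)]\!]&=\mathbf f([\![\varphi_1]\!],\dots,[\![\varphi_n]\!]),\\
[\![f(\varphi_1,\dots,\varphi_n)]\!]_X&=\mu_X\big(\mathbf f([\![\varphi_1]\!]_X,\dots,[\![\varphi_n]\!]_X)\big).
\end{aligned}
$$

Let $D$ be the family of *definable* sets $[\![\varphi]\!]$. The language is *closed under infinite conjunction* if $\mathcal M(D)=D$.

**Strong preservation.** A domain $X$ is *strongly preserving* if, for all formulas $\varphi$ and all $S\subseteq\Sigma$,

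$$\mu_X(S)\subseteq[\![\varphi]\!]_X\iff S\subseteq[\![\varphi]\!]. \tag{1}$$

**Completeness.** For a family $X\subseteq\wp(\Sigma)$, put

$$
\Omega(X)=\{\mathbf f(Y_1,\dots,Y_n): f\in\Omega,\ Y_1,\dots,Y_n\in X\},
\qquad \Phi(X)=\mathcal M(\Omega(X)).
$$

A domain $X$ is *(forward) complete* if $\Omega(X)\subseteq X$.

**The terms of (RT).** For the language $\mathscr L_{A,F}$ we have $\Omega(X)=A\cup F(X)$. The complete domains are therefore exactly the $F$-complete refinements of $A$, and $\Phi(X)=A\sqcap\mathcal M(F(X))$. So the three terms of (RT) are the least strongly preserving domain, the least complete domain, and the least fixed point of $\Phi$.

## 3. The theorem and its proof

**Theorem.**

(i) *For every language and every domain $X$, the following are equivalent:*

- (a) $\Omega(X\cap D)\subseteq X$;
- (b) *$X$ is strongly preserving;*
- (c) $D\subseteq X$.

*In particular, $\mathcal M(D)$ is the least strongly preserving domain.*

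(ii) *If the language is closed under infinite conjunction, then $\mathcal M(D)=D$ is also the least complete domain and the least fixed point of $\Phi$. In particular, (RT) holds.*

**Proof.** The formulas are exactly the expressions $f(\varphi_1,\dots,\varphi_n)$, so

$$\Omega(D)=D. \tag{2}$$

Since $[\![\varphi]\!]_X\in X$, the left side of (1) is equivalent to $S\subseteq[\![\varphi]\!]_X$. Two sets with the same subsets are equal. Hence (b) says precisely that $[\![\varphi]\!]_X=[\![\varphi]\!]$ for all $\varphi$.

(a)⇒(b). Use induction on $\varphi=f(\varphi_1,\dots,\varphi_n)$, where $n=0$ covers the atoms. By the inductive hypothesis, each $Y_i:=[\![\varphi_i]\!]_X=[\![\varphi_i]\!]$ lies in $X\cap D$. By (a), $\mathbf f(Y_1,\dots,Y_n)$ lies in $X$, so $\mu_X$ fixes it. This says that $[\![\varphi]\!]_X=[\![\varphi]\!]$.

(b)⇒(c). We have $[\![\varphi]\!]=[\![\varphi]\!]_X\in X$.

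(c)⇒(a). By (2), $\Omega(X\cap D)\subseteq\Omega(D)=D\subseteq X$.

For (ii), every domain $X$ satisfies

$$\Phi(X)=X\ \Longrightarrow\ \Omega(X)\subseteq X\ \Longrightarrow\ D\subseteq X. \tag{3}$$

The first implication holds because $\Omega(X)\subseteq\Phi(X)$, and the second because (a) implies (c). By hypothesis $D$ is a domain, and (2) gives $\Phi(D)=\mathcal M(D)=D$. So $D$ has each of the first two properties in (3), and it is contained in every domain that has either. ∎

The proof uses nothing special about $\wp(\Sigma)$. It holds in any complete lattice, with meets in place of intersections of sets of states.

## 4. The accompanying results

Nothing in this section is needed for (RT).

**Completeness implies strong preservation** [1, Lemma 6.5]. Completeness implies (a). The converse fails [1, Example 6.6], and part (i) identifies the difference exactly: strong preservation places no condition on arguments outside $D$.

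**Strong preservation is a property of the domain** [1, Lemma 5.4]. Suppose some map $v$ from formulas to $X$ satisfies (1) in place of $[\![\cdot]\!]_X$. As in the first paragraph of the proof, $v=[\![\cdot]\!]$. So $v$ is unique, and (c) holds.

**Starting from the trivial domain** [1, Corollary 6.8]. Every domain contains $\Sigma$. Under the conjunction hypothesis, (ii) therefore says that $D$ is the shell of $\{\Sigma\}$ for the atoms and operators together.

**Partitions** [1, Corollary 6.9]. Assume the conjunction hypothesis, and let the atoms denote the blocks of a partition $P$. A domain contains $P$ if and only if it contains $\mathcal M(P)$. By (ii), the shell of $\mathcal M(P)$ for the operators is $D$.

The partition induced by this shell identifies $s$ and $t$ when $\mu_D(\{s\})=\mu_D(\{t\})$. This means that $s$ and $t$ lie in the same definable sets, which is logical equivalence.

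If the language is also closed under negation, then $D$ is closed under complements and arbitrary unions. Each equivalence class is an intersection of definable sets and complements of definable sets, so it lies in $D$. Thus $D$ consists exactly of the unions of classes.

**Shells without the conjunction hypothesis** [1, Lemmas 6.1 and 6.2]. For every language, a least complete domain $K$ exists and is the least fixed point of $\Phi$. This is Tarski's argument [11], which we include in full. It too holds in any complete lattice.

The map $\Phi$ is monotone, and a domain $X$ is complete if and only if $\Phi(X)\subseteq X$. Let $K$ be the intersection of all complete domains, one of which is $\wp(\Sigma)$. For each complete $X$ we have $\Phi(K)\subseteq\Phi(X)\subseteq X$. Hence $\Phi(K)\subseteq K$, and $K$ is complete. Monotonicity then shows that $\Phi(K)$ is complete, so $K\subseteq\Phi(K)$. Finally, every fixed point is complete and so contains $K$.

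## 5. Comparison with the original proof

| Step | Proof in [1] | Proof here |
|---|---|---|
| $\mathcal M(D)$ is the most abstract strongly preserving domain | Lemma 5.3 and a structural induction (Theorem 5.8) | Part (i), with the only induction |
| The shell exists and is an extremal fixed point | Lemmas 6.1 and 6.2, using Knaster–Tarski | $D$ is the witness, by (2) and (3) |
| Every definable set lies in the shell | A second structural induction (Theorem 6.7) | Already contained in (i) |
| Every member of the shell is definable | Ordinal iteration and a transfinite induction (Theorem 6.7) | $D$ is itself complete, by (2) |

The transfinite induction alone could be removed from [1] by appealing to the minimality of the shell. The present proof also dispenses with the prior construction of the shell, and it merges the two structural inductions.

The merger works because condition (a) follows at once from either $D\subseteq X$ or $\Omega(X)\subseteq X$, which are the hypotheses of those two inductions. The further inductions in Lemmas 5.4 and 6.5 of [1] become unnecessary as well.

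## 6. The conjunction hypothesis

Let $K$ be the least complete domain, as in Section 4. The implications (3) hold for every language, so $\mathcal M(D)\subseteq K$. Equality holds exactly when $\mathcal M(D)$ is complete. This gives a version of (RT) that needs only finite conjunction.

**Proposition.** *Suppose that $D$ contains $\Sigma$ and is closed under binary intersection. Suppose that each operation preserves intersections of nonempty downward directed families, in each argument separately. Then $\mathcal M(D)=K$.*

**Proof.** Let $f\in\Omega$ and $Y_1,\dots,Y_n\in\mathcal M(D)$. Each family $D_i=\{Z\in D:Y_i\subseteq Z\}$ is nonempty and downward directed, and its intersection is $Y_i$. Treating one argument at a time gives

$$\mathbf f(Y_1,\dots,Y_n)=\bigcap\{\mathbf f(Z_1,\dots,Z_n):Z_i\in D_i\}.$$

By (2), this set lies in $\mathcal M(D)$. So $\mathcal M(D)$ is complete. ∎

For example, the proposition applies on every transition system to the language with arbitrary atoms and the operations *true*, $\wedge$, $\vee$ and $\mathrm{AX}$. In general, however, finite conjunction is not enough.

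**Example.** Let $\Sigma=\mathbb N\cup\{\infty\}$, with transitions $n+1\to n$, $0\to0$ and $\infty\to\infty$. Take one atom $p$ denoting $\{0\}$, and the operators $\neg$, $\wedge$ and $\mathrm{EX}$. Here $\mathrm{EX}$ is inverse image under the transition function.

Let $B$ consist of the finite subsets of $\mathbb N$ and their complements in $\Sigma$. It contains $\{0\}$ and is closed under the three operators, so $D\subseteq B$. Since $[\![\mathrm{EX}^np]\!]=\{0,\dots,n\}$, we have

$$\{\infty\}=\bigcap_{n\ge0}[\![\neg\,\mathrm{EX}^np]\!]\in\mathcal M(D).$$

The only member of $B$ containing $\mathbb N$ is $\Sigma$, so $\mathbb N\notin\mathcal M(D)$. Thus $\mathcal M(D)$ is not closed under complement, and $\mathcal M(D)\ne K$. The hypothesis of (RT) therefore cannot be weakened to finite conjunction, even for Hennessy–Milner logic on a deterministic system.
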